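\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Ja}{\mathcal{J}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Non-real zeros of combinations of Laguerre polynomials]{Counting the non-real zeros of linear combinations of Laguerre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the zeros of $q_n=\sum_{j=0}^K\gamma_jp_{n-j}$, where the $\gamma_j$ are real, $\gamma_0=1$, and $(p_n)_n$ is a normalization of the Laguerre polynomials, and we improve three theorems of Dur\'an. For the monic normalization, the zeros of $q_n$ are positive and simple for $n\ge K+\max\{3,2\rho\}$, where $\rho$ is the largest modulus of a zero, real or not, of $\sum_j(-1)^j\gamma_j(x)_{K-j}$. The factor $2$ cannot be lowered below $\sqrt2$, and for fixed $K$ the optimal threshold is asymptotic to $\rho$. For the standard normalization, and for the normalization $p_n(0)=1$, we describe the non-real zeros of $q_n$ for large $n$ with no hypothesis on $P(x)=\sum_j\gamma_jx^{K-j}$ and, in the standard case, for every real $\alpha$. When $P$ vanishes on the unit circle their number need not stabilize. For instance, $L_n+L_{n-2}$ has only real zeros for a set of degrees of density $1/2-1/\pi$.
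\end{abstract}

\maketitle

\section{Introduction}

Given real numbers $\gamma_0=1,\gamma_1,\dots,\gamma_K$, consider the polynomials
\begin{equation}\label{qn}
q_n(x)=\sum_{j=0}^K\gamma_jp_{n-j}(x),\quad n\ge K,
\end{equation}
where $p_n$ is the Laguerre polynomial $L_n^\alpha$, its monic version $\hat L_n^\alpha=(-1)^nn!L_n^\alpha$, or $\La_n^\alpha=n!L_n^\alpha/(1+\alpha)_n$. Here $(x)_k=x(x+1)\cdots(x+k-1)$. Write
$$
Q(x)=\sum_{j=0}^K(-1)^j\gamma_j(x)_{K-j},\qquad P(x)=\sum_{j=0}^K\gamma_jx^{K-j}.
$$
Our point of departure is the following result of Dur\'an.

\begin{Theo}[from Theorems 1.3, 1.4 and 1.5 of \cite{Dur}]\label{old}\leavevmode
\begin{enumerate}
\item Let $p_n=\hat L_n^\alpha$, $\alpha>-1$. For $n$ large, the zeros of $q_n$ are positive and simple, and are interlaced by those of $q_{n+1}$. If $Q$ has only real zeros, the zeros of $q_n$ are positive and simple as soon as those of $Q$ are less than $n-K+\alpha+1$.
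\item Let $N^{\rm nr}$ be the number of non-real zeros of $P$, and assume that
\begin{equation}\label{hyp}
\mbox{$P$ has no non-real zeros in the closed unit disc.}
\end{equation}
Let $p_n=\La_n^\alpha$ with $\alpha>-1$, or $p_n=L_n^\alpha$ with $\alpha\ge K-N^{\rm nr}-1$. Then $q_n$ has exactly $N^{\rm nr}$ non-real zeros for $n$ large.
\end{enumerate}
\end{Theo}

The subject goes back to Shohat \cite{Sho}, whose argument gives $n-K$ positive zeros of $q_n$ when $\alpha>-1$. For polynomials orthogonal on $[-1,1]$, conditions for the remaining zeros to be real, and the role of the unit disc, were studied by Peherstorfer \cite{Peh1,Peh2}. General measures are treated in \cite{Dur0}.

In this paper we give an explicit threshold of optimal order in Part (1) for arbitrary $Q$, and we remove from Part (2) both the hypothesis (\ref{hyp}) and the restriction $\alpha\ge K-N^{\rm nr}-1$.

Section \ref{smon} deals with the monic polynomials. When $Q$ has non-real zeros, the threshold in \cite[Theorem 1.3]{Dur} is not explicit. The explicit bound for real-rootedness in \cite[Section 4.2]{Dur0} is of order $46^K\max_{j\ge2}|\gamma_j|$, which is at least $(46\rho)^K$ if the zeros of $Q$ have modulus $\rho$. We show that $K+2\rho$ is essentially enough.

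\begin{Theo}\label{tmon}
Let $p_n=\hat L_n^\alpha$ with $\alpha>-1$, and let $n\ge K$.
\begin{enumerate}
\item Assume that every non-real zero $\theta$ of $Q$ satisfies
\begin{equation}\label{cond}
4|\theta|^2+3\le (n-K+1)(n-K+\alpha+1).
\end{equation}
If $Q$ has no zeros in $[n-K+\alpha+1,\infty)$, then the zeros of $q_n$ are positive and simple. If it has just one, counting multiplicity, they are real and simple.
\item Let $\rho$ be the largest modulus of a zero of $Q$. The zeros of $q_n$ are positive and simple for $n\ge K+\max\{3,2\rho\}$, and they are strictly interlaced by those of $q_{n+1}$ for $n\ge 3K+4\rho+4$.
\end{enumerate}
\end{Theo}

The plan of the proof is borrowed from Cardon \cite[Section 3]{Car}. One applies the linear and quadratic factors of a differential operator one at a time, and commutes each of them with a quadratic test operator, so that a constant is lost only once. Cardon works with Laguerre--P\'olya functions $\phi$ for which $\inf(-(\phi'/\phi)')>0$. The corresponding infimum is zero in our problem, so we need a different invariant class and a new inequality (Lemma \ref{key}).

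In Section \ref{sgen} we turn to the other two normalizations. Put $Z(w)=2-w-1/w$. Let $s\ge0$ be the multiplicity of $1$ as a zero of $P$, and define
$$
k=\max\{0,\lfloor s-\alpha\rfloor\}\quad\mbox{if $p_n=L_n^\alpha$},\qquad k=s\quad\mbox{if $p_n=\La_n^\alpha$}.
$$
Let $\Theta$ be the set of zeros $\theta\ne\pm1$ of $P$ with $|\theta|\ge1$. For $\theta\in\Theta$, let $U_\theta$ be a fixed, sufficiently small, open disc centered at $Z(\theta)$. Finally, $N^{\rm out}$ is the number of non-real zeros of $P$ of modulus greater than $1$, and $N^1$ is the number of its zeros in $(1,\infty)$. Zeros are always counted with multiplicity.

\begin{Theo}\label{tgen}
Let $p_n=L_n^\alpha$ with $\alpha\in\RR$, or $p_n=\La_n^\alpha$ with $\alpha>-1$. For every $P$, the following holds for $n$ large.
\begin{enumerate}
\item If $\theta$ is a zero of $P$ of multiplicity $m$ and $|\theta|>1$, then $q_n$ has exactly $m$ zeros in $nU_\theta$. They are non-real if $\theta\notin\RR$, and real and simple if $\theta\in\RR$.
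\item Outside the discs $nU_\theta$, $\theta\in\Theta$, the zeros of $q_n$ are positive and simple with exactly $k$ exceptions, which are $O(1/n)$. If $p_n=\La_n^\alpha$ or $\alpha\in\ZZ$, the exceptions lie at the origin. Otherwise $2\lfloor k/2\rfloor$ of them are non-real and, for odd $k$, one is negative.
\item Assume that $P$ has no non-real zeros on the unit circle, and that $p_n=\La_n^\alpha$, or $\alpha\in\ZZ$, or $\alpha>s-1$. Then $q_n$ has exactly $N^{\rm out}$ non-real zeros and $N^1$ negative zeros, and the real zeros of $q_{n+1}/x^k$ strictly interlace those of $q_n/x^k$.
\end{enumerate}
\end{Theo}

There remain the discs $nU_\theta$ with $|\theta|=1$, which are studied in Section \ref{scir}. One might expect the number of non-real zeros in them to be eventually constant too. This is false. Let $\theta=e^{i\varphi}$, $0<\varphi<\pi$, be a zero of $P$ of multiplicity $m$, and write
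$$
P(x)=(x-\theta)^mP_1(x),\qquad \lambda=\theta P_1'(\theta)/P_1(\theta).
$$
With $\sigma=1$ for $p_n=L_n^\alpha$ and $\sigma=-1$ for $p_n=\La_n^\alpha$, define
\begin{align}
\label{beta}
\beta&=\frac{(m+2)(2+\cos\varphi)}6-\frac{(1+\sigma\alpha)(1+\cos\varphi)}2-\sin\varphi\,\im\lambda,\\
\label{chi}
\chi_n&=\Big(n-K+\frac{\alpha+m+1}2\Big)(\varphi+\sin\varphi)+\sin\varphi\,\re\lambda\\
\nonumber&\qquad+\arg P_1(\theta)+\frac{m\varphi}2+\frac{(3m-2\alpha-2)\pi}4 .
\end{align}
We denote by $\|\chi\|$ the distance from $\chi$ to $\pi\ZZ$.

\begin{Theo}\label{tcir}
In the setting of Theorem \ref{tgen}, let $\nu_n$ be the number of non-real zeros of $q_n$ in $nU_\theta$. If $m$ is even, then $\nu_n=m$ for $n$ large. If $m$ is odd, then $\nu_n\in\{m-1,m+1\}$ for $n$ large, and moreover:
\begin{enumerate}
\item If $\beta<0$, then $\nu_n=m-1$ for $n$ large.
\item If $\beta>1$, then $\nu_n=m+1$ for $n$ large.
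\item If $0\le\beta\le1$, put $\delta=\arccos\sqrt\beta-\sqrt{\beta(1-\beta)}$. Given $\epsilon>0$, for $n$ large
$$
\nu_n=\begin{cases}m-1,&\mbox{if }\|\chi_n\|\le\delta-\epsilon,\\ m+1,&\mbox{if }\|\chi_n\|\ge\delta+\epsilon.\end{cases}
$$
If $(\varphi+\sin\varphi)/\pi$ is irrational, as happens whenever the $\gamma_j$ are algebraic, then the set $\{n:\nu_n=m-1\}$ has density $2\delta/\pi$.
\end{enumerate}
\end{Theo}

The two theorems together give the number of non-real zeros of $q_n$ for every $P$ and every large $n$, except for the borderline degrees in Part (3), where $\|\chi_n\|$ is within $o(1)$ of $\delta$. The oscillation already occurs in a very simple case.

\begin{Cor}\label{cex}
For $n$ large, $L_n^0+L_{n-2}^0$ has either no non-real zeros or exactly two. The first alternative holds for a set of degrees of density $\frac12-\frac1\pi$.
\end{Cor}

Finally, in Section \ref{sopt} we examine the sharpness of Theorem \ref{tmon}. Fix $\alpha>-1$ and $p_n=\hat L_n^\alpha$. Let $n(K,\rho)$ be the least integer $n_0\ge K$ such that $q_n$ has only positive and simple zeros for all $n\ge n_0$ and all $Q$ of degree $K$ with its zeros in $|\theta|\le\rho$.

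\begin{Theo}\label{topt}
For every $\rho>0$,
$$
\sqrt2\,\rho-\alpha-2<\sup_K\,\big(n(K,\rho)-K\big)\le\max\{3,\lceil2\rho\rceil\}.
$$
For each fixed $K\ge2$, $\lim_{\rho\to\infty}n(K,\rho)/\rho=1$.
\end{Theo}

So the best constant valid for all $K$ lies between $\sqrt2$ and $2$. We have not determined it.

\section{Preliminaries}

We say that the real zeros of $f$ \emph{strictly interlace} those of $g$ if they are simple, none is common, they alternate, and $f$ has one more than $g$. The first three conditions hold whenever the Wronskian $f'g-fg'$ has no real zeros.

\begin{Lem}\label{pick}
Let $h(x)=c-x+\sum_ir_i/(x-x_i)$, a finite sum with $c\in\RR$, $r_i>0$ and distinct $x_i\in\RR$. The zeros of $h$ are real and simple. They are positive if $h(0)>0$ and all the $x_i$ are positive. Conversely, a real rational function with $h(x)=-x+O(1)$ at infinity, which takes no real value off the real line, has this form.
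\end{Lem}

\begin{proof}
On each component of $\RR\setminus\{x_i\}$ we have $h'<0$, and $h$ goes from $+\infty$ to $-\infty$. This accounts for all its zeros. For the converse, $h$ has no non-real poles, and $\im h$ has constant sign in the upper half-plane. The behaviour at infinity shows that this sign is negative, so the poles are simple and have positive residues.
\end{proof}

For a real polynomial $f$ with zeros $\zeta$, and $x\in\CC$ with $f(x)\ne0$, consider the real number
\begin{equation}\label{Delta}
\Delta_f(x)=\sum_\zeta\frac1{(x-\zeta)(\bar x-\zeta)}=-\frac{(f'/f)(x)-(f'/f)(\bar x)}{x-\bar x}.
\end{equation}
For real $x$, the last expression means $-(f'/f)'(x)$. The next lemma is a variant of Jensen's classical argument on the non-real zeros of a derivative.

\begin{Lem}\label{jen}
Let $f_n$ be real polynomials whose degrees tend to infinity. Assume that their zeros are $O(n)$ and that the number of non-real ones is bounded. Given $\eta>0$, for $n$ large we have $\Delta_{f_n}(x)>0$ whenever $f_n(x)\ne0$ and $x$ is at distance at least $\eta n$ from the non-real zeros.
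\end{Lem}

\begin{proof}
If $\xi$ is a real zero and $\zeta$ a non-real one, then $|x-\xi|\le|x-\zeta|+Cn\le(1+C/\eta)|x-\zeta|$, and likewise for $\bar\zeta$. So each of the boundedly many terms of (\ref{Delta}) with $\zeta\notin\RR$ is at most a constant times each of the positive terms $|x-\xi|^{-2}$. The number of the latter tends to infinity.
\end{proof}

We shall use the three-term recurrence for $L_n^\alpha$ and the identities
\begin{gather}
\label{id1}(L_n^\alpha)'=-L_{n-1}^{\alpha+1},\qquad L_n^{\alpha-1}=L_n^\alpha-L_{n-1}^\alpha,\\
\label{id2}x(L_n^\alpha)'=nL_n^\alpha-(n+\alpha)L_{n-1}^\alpha,\\
\label{id3}\La_{n-1}^\alpha-\La_n^\alpha=\frac{x\La_{n-1}^{\alpha+1}}{\alpha+1},\qquad \La_n^\alpha=\La_n^{\alpha+1}+\frac{x(\La_n^{\alpha+1})'}{\alpha+1},
\end{gather}
together with the following classical facts.

\begin{itemize}
\item[(F1)] For $\alpha>-1$, a nontrivial real combination of $L_n^\alpha,\dots,L_{n-K}^\alpha$ has at least $n-K$ distinct positive zeros \cite{Sho}. By (\ref{id1}), for $\alpha\le-1$ it has at least $n-K-\lfloor-\alpha\rfloor$.
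\item[(F2)] For every real $\alpha$, $n^{-\alpha}L_n^\alpha(y/n)\to\Ja_\alpha(y)=y^{-\alpha/2}J_\alpha(2\sqrt y)$, locally uniformly in $\CC$ \cite[Theorem 8.1.3]{Sze}.
\item[(F3)] The nonzero zeros of $\Ja_\alpha$ are simple, and exactly $l=\max\{0,\lfloor-\alpha\rfloor\}$ zeros are not positive. If $\alpha\in\ZZ$, these lie at the origin (and $x^l$ divides $L_n^\alpha$ for $n\ge l$). Otherwise $2\lfloor l/2\rfloor$ are non-real and, for odd $l$, one is negative. These are the theorems of Lommel and Hurwitz \cite[Sections 15.21, 15.25, 15.27]{Wat}.
\item[(F4)] For $\alpha>-1$, the zeros of $L_n^\alpha$ lie in $(0,4n+O(1))$ \cite[Theorem 6.31.2]{Sze}, and the normalized counting measure $\mu_n$ of the zeros of $L_n^\alpha(nz)$ converges weakly to $d\mu=\frac1{2\pi}\sqrt{(4-y)/y}\,dy$ on $[0,4]$ \cite{Gaw}.
\end{itemize}

Let $\Omega=(\CC\cup\{\infty\})\setminus[0,4]$. For $z\in\Omega$, let $W(z)$ be the solution of $Z(W)=z$ with $|W|>1$.

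\begin{Lem}\label{lag}
For every real $\alpha$ we have:
\begin{enumerate}
\item The zeros of $L_n^\alpha(nz)$ leave every compact subset of $\Omega$, and for each $j$, $L_{n-j}^\alpha(nz)/L_n^\alpha(nz)\to W(z)^{-j}$ locally uniformly in $\Omega$.
\item $\mu_n\to\mu$ weakly.
\item The zeros of $L_n^\alpha$ which are not positive and simple are $O(1/n)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The Cauchy transform of $\mu$ is $1/(1-W)=(1-1/W)/z$. By (\ref{id2}), that of $\mu_n$ is
$$
\frac1z\Big(1-\frac{n+\alpha}n\,\frac{L_{n-1}^\alpha(nz)}{L_n^\alpha(nz)}\Big).
$$
Hence (F4) gives (1) for $\alpha>-1$, using the maximum principle near infinity. If (1) holds for $\alpha$, then $L_n^{\alpha-1}(nz)/L_n^\alpha(nz)\to1-1/W$. This limit has no zeros in $\Omega$, so (1) holds for $\alpha-1$. Now (2) follows from (1) by the same formula. Finally, by (F1) at most $l$ zeros fail to be positive, and (F2) and (F3) provide $l$ such zeros of size $O(1/n)$. The other $n-l$ are then positive and simple.
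\end{proof}

\section{Monic Laguerre polynomials}\label{smon}

In this section $\alpha>-1$, $p_n=\hat L_n^\alpha$, and
$$
N=n-K,\qquad B=N+\alpha+1,\qquad R^2=(N+1)B,\qquad \Lambda p=xp'+(B-x)p.
$$
With $D=x\,d/dx$, the Rodrigues formula reads $j!\,e^{-x}L_j^\alpha=(D+\alpha+1)_je^{-x}$. Since $e^{-x}\Lambda p=(D+B)(e^{-x}p)$, we get $(N+j)!L_{N+j}^\alpha=N!(\Lambda)_jL_N^\alpha$. Therefore
\begin{equation}\label{rep}
q_n=(-1)^nN!\,Q(\Lambda)L_N^\alpha,\qquad q_{n+1}=(-1)^{n+1}N!\,\Lambda Q(\Lambda+1)L_N^\alpha .
\end{equation}
This is a form of the factorization in \cite[Lemma 3.4]{Dur}. The Laguerre differential equation becomes
\begin{equation}\label{ode}
(\Lambda^2+R^2)L_N^\alpha=(2N+\alpha+2-x)\Lambda L_N^\alpha .
\end{equation}

We write $\dot h=xh'$. For a real polynomial $p\ne0$ with zeros $x_i$, set
$$
u_p=\frac{\Lambda p}p=B-x+\sum_i\frac x{x-x_i},\qquad v_p=-\dot u_p=x+\sum_i\frac{xx_i}{(x-x_i)^2}.
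$$

\begin{Lem}\label{step}
Let $p$ have only positive zeros, and let $a,b\in\RR$.
\begin{enumerate}
\item $(\Lambda-a)p$ has only real zeros, and they are positive if $a<B$.
\item Assume that $a<B$ and that $v_p(x)>b^2$ at every $x>0$ with $u_p(x)=a$. Then $((\Lambda-a)^2+b^2)p$ has only positive zeros.
\end{enumerate}
In both cases the zeros are simple if those of $p$ are.
\end{Lem}

\begin{proof}
Lemma \ref{pick} applies to $u_p-a$, whose value at $0$ is $B-a$. The zeros of $g=(\Lambda-a)p$ are those of $u_p-a$, together with the multiple zeros of $p$, whose multiplicities drop by one. This proves (1).

The polynomial in (2) is $hg$, where $h=u_g-a+b^2/(u_p-a)$. At a zero $\xi$ of $u_p-a$, the residue of $h$ is $\xi(1-b^2/v_p(\xi))>0$. At any other zero of $g$ the last term of $h$ is regular, so the residue is again positive. Since $h(0)=B-a+b^2/(B-a)>0$, Lemma \ref{pick} applies to $h$ and gives (2).
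\end{proof}

\begin{Def}
The class $\Cl$ consists of the real polynomials $p\ne0$ with only positive and simple zeros such that $p_\lambda=(\Lambda^2-\lambda\Lambda+R^2)p$ has only real zeros for every $\lambda\in\RR$.
\end{Def}

By (\ref{ode}) and Lemma \ref{step}, $L_N^\alpha\in\Cl$. Now let $p\in\Cl$. The zeros of $\Lambda p$ are positive and simple, and
\begin{equation}\label{defh}
p_\lambda=(h-\lambda)\Lambda p,\qquad h=\frac{\Lambda^2p+R^2p}{\Lambda p}=u_p+\frac{R^2-v_p}{u_p}.
\end{equation}
So $h$ has the form described in Lemma \ref{pick}, with its poles among the zeros of $\Lambda p$. This has two consequences. First, $p_\lambda$ has only positive zeros for $\lambda<\lambda_0=h(0)=B+R^2/B$. Second, $\dot h<0$ for $x>0$. Since
$\dot h=-v_pu_p^{-2}(u_p^2+v_p+u_p\dot v_p/v_p-R^2)$, we obtain
\begin{equation}\label{ineq}
R^2\le u_p^2+v_p+u_p\dot v_p/v_p\qquad(x>0,\ p(x)\ne0).
\end{equation}

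\begin{Lem}\label{crit}
Let $p\in\Cl$ and let $T$ be a real polynomial in $\Lambda$. Assume that $Tp$ has only positive and simple zeros, and that $Tp_\lambda$ has only real zeros for $\lambda<\lambda_0$. Then $Tp\in\Cl$. In particular, $(\Lambda-a)p\in\Cl$ for $a<B$.
\end{Lem}

\begin{proof}
We have $(Tp)_\lambda=Tp_\lambda$. The case $\lambda=\lambda_0$ follows by continuity. If $\lambda>\lambda_0$, the quadratic $y^2-\lambda y+R^2$ is negative at $B$, so it has real zeros $a_1<B<a_2$. Then $(\Lambda-a_2)(\Lambda-a_1)Tp$ has only real zeros by Lemma \ref{step}. The last assertion follows from Part (1) of the same lemma.
\end{proof}

To handle the quadratic factors we need the following inequality.

\begin{Lem}\label{key}
Let $p\in\Cl$, and let $G=p$ or $G=p_\lambda$ with $\lambda<\lambda_0$. Then
$$
R^2\le4(u_G^2+v_G)+\tfrac{11}4\qquad(x>0,\ G(x)\ne0).
$$
\end{Lem}

\begin{proof}
Given a polynomial $H$ with positive zeros $x_1,x_2,\dots$, and $x>0$ with $H(x)\ne0$, put
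$$
t_0=-\frac12,\quad w_0=x,\qquad t_i=\frac x{x-x_i}-\frac12,\quad w_i=\frac{xx_i}{(x-x_i)^2}=t_i^2-\frac14\quad(i\ge1).
$$
Then $v_H=\sum_{i\ge0}w_i$, and $\dot w_i=-2t_iw_i$ for all $i\ge0$. Hence any sum $V$ of some of the $w_i$ satisfies
\begin{equation}\label{kap}
\dot V=-2\kappa V,\qquad \kappa^2\le V+\tfrac14,
\end{equation}
because $\kappa$ is a convex combination of the corresponding $t_i$. Taking $H=p$ and $V=v_p$, we get from (\ref{ineq}) that $R^2\le2(u_p^2+v_p)+\frac14$. This settles the case $G=p$.

Let now $G=p_\lambda$ and $H=\Lambda p$, so that $H\in\Cl$ by Lemma \ref{crit}. By continuity we may assume $H(x)\ne0$. The function $h$ in (\ref{defh}) satisfies $\dot h=-\sum_ic_iw_i$ with $c_0=1$ and $c_i\ge0$. Thus $\ddot h/\dot h$ is a convex combination of the numbers $-2t_i$. Writing $d=u_G-u_H=\dot h/(h-\lambda)$, we deduce that
$$
v_G=v_H+d^2-d\,\ddot h/\dot h\ge v_H+d^2+2dt
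$$
for some $t=t_i$, $i\ge0$. Put $w=t^2-\frac14$, which is $w_i$ if $i\ge1$ and $0$ if $i=0$. With $V=v_H-w>0$ and $U=u_H-t$, the last inequality says
\begin{equation}\label{vG}
V+(u_G-U)^2\le v_G+\tfrac14 .
\end{equation}
Moreover $\dot v_H=-2tw-2\kappa V$, with $\kappa$ as in (\ref{kap}). Set $\tau=V/(V+w)\in(0,1]$ and $X=\tau(t-\kappa)$, so that $\dot v_H/v_H=-2(t-X)$. The inequality (\ref{ineq}) for $H$ gives
$$
R^2\le U^2+V-\tfrac14+2(U+t)X\le2U^2+V-\tfrac14+X^2+2tX .
$$
Since $\tau w=(1-\tau)V$,
\begin{align*}
X^2+2tX&\le2\tau^2(t^2+\kappa^2)+\tau(3t^2+\kappa^2)\\
&\le(2\tau^2+3\tau)(w+\tfrac14)+(2\tau^2+\tau)(V+\tfrac14)=3V+\tau^2+\tau .
\end{align*}
Therefore $R^2\le2U^2+4V+\frac74\le4u_G^2+4(u_G-U)^2+4V+\frac74$, and (\ref{vG}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmon}]
There are three steps.

\medskip\noindent\textit{Step 1.} If $4(a^2+b^2)+3\le R^2$, then $T=(\Lambda-a)^2+b^2$ maps $\Cl$ into $\Cl$.

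Since $R^2<B^2+B<4B^2+3$, we have $a<B$. Let $p\in\Cl$, and let $G=p$ or $G=p_\lambda$ with $\lambda<\lambda_0$. By Lemma \ref{key}, $v_G>b^2$ wherever $u_G=a$. By Lemma \ref{step}, $TG$ has only positive zeros, and they are simple if $G=p$. Lemma \ref{crit} gives $Tp\in\Cl$.

\medskip\noindent\textit{Step 2.} Let $S\ne0$ be a real polynomial, of any degree, whose non-real zeros satisfy $4|\theta|^2+3\le R^2$. If $S$ has no zeros in $[B,\infty)$, then $S(\Lambda)L_N^\alpha\in\Cl$. If it has just one, the zeros of $S(\Lambda)L_N^\alpha$ are real and simple.

Indeed, apply the real irreducible factors of $S(\Lambda)$ to $L_N^\alpha\in\Cl$ one at a time, using Step 1 and Lemma \ref{crit}. The exceptional linear factor, if there is one, is applied last, using Lemma \ref{step}.

By (\ref{rep}), this proves Part (1). It also proves the first assertion of Part (2), because $N\ge\max\{3,2\rho\}$ implies $B>\rho$ and $R^2>N^2+N\ge4\rho^2+3$.

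\medskip\noindent\textit{Step 3.} The interlacing property.

Put $M=K+2\rho+2$, so that the hypothesis is $N\ge2M$. By (\ref{rep}), for $\lambda\in\RR$ the polynomial $q_{n+1}+\lambda q_n$ is a multiple of $S(\Lambda)L_N^\alpha$, where $S(y)=yQ(y+1)-\lambda Q(y)$. For $|y|\ge M$, the equation $S(y)=0$ is equivalent to
$$
ye^{\psi(y)}=\lambda,\qquad \psi(y)=\int_0^1\frac{Q'}Q(y+t)\,dt .
$$
For these $y$ and $0\le t\le1$ we have $|\Delta_Q(y+t)|\le K/(|y|-\rho-1)^2<1/|y|$. If $y\notin\RR$, then (\ref{Delta}) gives $|\im\psi(y)|<|\sin\arg y|$, so $ye^{\psi(y)}$ is not real. If $y\ge M$, it gives $(\log y+\psi(y))'>0$. Hence the non-real zeros of $S$ have modulus less than $M$, and $S$ has at most one zero in $[M,\infty)$.

Since $B>M$ and $R^2>4M^2+3$, Step 2 shows that $q_{n+1}+\lambda q_n$ has real and simple zeros for every real $\lambda$. The same is true of $q_n$. So the Wronskian of $q_{n+1}$ and $q_n$ has no real zeros.
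\end{proof}

\section{Linear combinations with an arbitrary polynomial $P$}\label{sgen}

We begin by locating the zeros which are not positive and simple. It is convenient to let the coefficients depend on $n$. For the combinations (\ref{qn}), the limits in Part (1) below appear in \cite[Sections 4, 5 and 8]{Dur}. The new point is Part (2).

\begin{Lem}\label{loc}
Let $\alpha\in\RR$ and $r_n=\sum_{j=0}^K\gamma_{j,n}L_{n-j}^\alpha$, with real $\gamma_{j,n}\to\gamma_j$, where $n$ may run through a subsequence. Assume that $P(1)\ne0$.
\begin{enumerate}
\item Locally uniformly in $\Omega$ and in $\CC$, respectively,
$$
\frac{r_n(nz)}{L_n^\alpha(nz)}\to\frac{P(W(z))}{W(z)^K},\qquad n^{-\alpha}r_n(y/n)\to P(1)\Ja_\alpha(y).
$$
In particular, the zeros of $r_n$ are $O(n)$.
\item Let $x_n$ be a zero of $r_n$ which is non-real, multiple or negative. If $x_n/n\to z_0$ and $n|x_n|\to\infty$, then $z_0=Z(\theta)$ for a zero $\theta$ of $P$ with $|\theta|\ge1$.
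\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) follows from Lemma \ref{lag} and (F2), since the first limit equals $1$ at infinity. It implies Part (2) when $z_0\notin[0,4]$. So suppose that $z_0=Z(w_0)\in[0,4]$, with $|w_0|=1$ and $P(w_0)\ne0$. We shall reach a contradiction.

Write $f=L_n^\alpha$. By (\ref{id2}) and the three-term recurrence, $L_{n-j}^\alpha$ is a combination of $f$ and $f'$ whose coefficients are real polynomials in $z=x/n$ of degree at most $j$. As $n\to\infty$, the pair of coefficients converges to $Y_j$, where $Y_0=(1,0)$, $Y_1=(1,-z)$ and $Y_{j+1}=(2-z)Y_j-Y_{j-1}$. If $z=Z(w)$ and $w\ne1$, the scalar product of $Y_j$ with $(1,1/(1-w))$ is $w^{-j}$. Hence
\begin{equation}\label{AB}
r_n(x)=A_n(x/n)f(x)+B_n(x/n)f'(x),\qquad B_n(0)=0,
\end{equation}
where the polynomials $A_n,B_n$ converge to polynomials $A,B$ such that
$$
A(0)=P(1),\qquad A(Z(w))+\frac{B(Z(w))}{1-w}=w^{-K}P(w).
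$$
In particular, $(A(z_0),B(z_0))\ne(0,0)$. Passing to a subsequence, we may consider two cases separately. We write $x=x_n$, and $\zeta$ for the zeros of $f$. By Lemma \ref{lag}, those $\zeta$ which are not positive and simple are $o(|x|)$.

\medskip\noindent\textit{Case 1: $x$ is negative.} Then $z_0=0$ and $f(x)\ne0$. The numbers $x/(x-\zeta)$ are bounded. For each $\eta>0$, they tend to $0$ uniformly in $|\zeta|\ge\eta n$. Since $\mu$ has no atom at $0$,
$$
\frac xn\,\frac{f'(x)}{f(x)}=\frac1n\sum_\zeta\frac x{x-\zeta}\to0 .
$$
Dividing (\ref{AB}) by $f(x)$, we get $P(1)=0$, a contradiction.

\medskip\noindent\textit{Case 2: $x$ is non-real or multiple.} For real polynomials $g_1,g_2$ put
$$
[g_1,g_2](x)=\frac{g_1(x)g_2(\bar x)-g_1(\bar x)g_2(x)}{x-\bar x},
$$
which means $g_1'g_2-g_1g_2'$ for real $x$. By (\ref{AB}), $(f(x),f'(x))=\tau(B_n(x/n),-A_n(x/n))$ for some $\tau\in\CC$. It follows that
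$$
[f,f'](x)=\frac{|\tau|^2}n[A_n,B_n](x/n).
$$
For non-real $x$ this is obtained by conjugation, and for real $x$ it is the equation $\tau r_n'(x)=0$. Therefore $|[f,f'](x)|\le C(|f(x)|^2+|f'(x)|^2)/n$.

If $f(x)=0$, then $x$ is a positive simple zero of $f$ and $[f,f'](x)=f'(x)^2$, which is impossible for $n$ large. So $f(x)\ne0$, and $[f,f']=|f|^2\Delta_f$ at $x$. Put
$$
S=\sum_\zeta|x-\zeta|^{-2},\qquad Y=|f'(x)/f(x)|.
$$
Since the non-real $\zeta$ are $o(|x|)$, we have $\Delta_f(x)\ge S/2$. Thus
\begin{equation}\label{S}
nS\le2C(1+Y)^2 .
\end{equation}
As $\mu$ has no atoms, there is $\eta>0$ such that, for $n$ large, at most $n/(8C)$ zeros lie within $\eta n$ of $x$. Applying the Cauchy--Schwarz inequality to these zeros, we find
$$
Y\le\sqrt{nS/(8C)}+1/\eta\le(1+Y)/2+1/\eta .
$$
So $Y$ is bounded, and by (\ref{S}) so is $nS=\int|x/n-y|^{-2}d\mu_n(y)$. Truncating the integrand and letting $n\to\infty$, we obtain $\int(z_0-y)^{-2}d\mu(y)<\infty$. But this integral diverges for every $z_0\in[0,4]$, endpoints included.
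\end{proof}

We next recall how to remove a real zero of $P$. Let $P(x)=(x-\theta)\tilde P(x)$, $\theta\in\RR$, and let $\tilde q_n^{\,\alpha}$ be the combination (\ref{qn}) associated with $\tilde P$. Then $q_n=\tilde q_n^{\,\alpha}-\theta\tilde q_{n-1}^{\,\alpha}$, and (\ref{id1}) and (\ref{id3}) give
\begin{align}
\label{r1}q_n&=f-(1-\theta)f',&f&=\tilde q_n^{\,\alpha-1}&&(p_n=L_n^\alpha),\\
\label{r2}(\alpha+1)q_n&=(1-\theta)\big(xf'+(\alpha+1)f\big)-xf,&f&=\tilde q_{n-1}^{\,\alpha+1}&&(p_n=\La_n^\alpha).
\end{align}
The first of these identities is \cite[Lemma 5.1]{Dur}.

\begin{proof}[Proof of Theorem \ref{tgen}]
There are four steps.

\medskip\noindent\textit{Step 1.} Reduction to the case $s=0$.

Use (\ref{r1}) or (\ref{r2}) $s$ times with $\theta=1$. If $p_n=L_n^\alpha$, then $q_n$ is the combination associated with $P/(x-1)^s$ and the parameter $\alpha-s$. If $p_n=\La_n^\alpha$, it is a constant times $x^s$ times the combination of degree $n-s$ associated with $P/(x-1)^s$ and $\alpha+s$. So we assume from now on that $P(1)\ne0$.

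Lemma \ref{loc} then applies to a constant multiple of $q_n$ in both normalizations, because the ratio of consecutive terms of $n!/(1+\alpha)_n$ tends to $1$. By (F1), Lemma \ref{jen} applies to $q_n$ as well.

\medskip\noindent\textit{Step 2.} If $z_0\in\RR\setminus[0,4)$, there is $\eta>0$ such that, for $n$ large, the zeros of $q_n$ in $|x-nz_0|<\eta n$ are real and simple.

We use induction on $K\ge0$, for all admissible $\alpha$ at once. The only solution $\theta$ of $Z(\theta)=z_0$ with $|\theta|\ge1$ is real and different from $1$. If $P(\theta)\ne0$, the claim follows from Lemma \ref{loc}.

Otherwise take $f$ as in (\ref{r1}) or (\ref{r2}). By the induction hypothesis, its zeros in a disc $|x-nz_0|<2\eta n$ are real and simple, and we may take $\eta<|z_0|$. Suppose that $x$ is a non-real or multiple zero of $q_n$ with $|x-nz_0|<\eta n$. Then $f(x)\ne0$, since otherwise $f'(x)=0$ too. So $x$ is a non-real or multiple solution of
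$$
\frac{f'(x)}{f(x)}+\frac\nu x=\frac1{1-\theta},
$$
where $\nu=0$ for (\ref{r1}) and $\nu=\alpha+1>0$ for (\ref{r2}). By (\ref{Delta}), $\Delta_f(x)+\nu/|x|^2=0$. This contradicts Lemma \ref{jen}.

\medskip\noindent\textit{Step 3.} Parts (1) and (2).

Part (1) follows from the first limit in Lemma \ref{loc}, Hurwitz's theorem and Step 2. Consider next the zeros outside the discs $nU_\theta$ which are not positive and simple. If they were not $O(1/n)$, a subsequence $x_n$ of them would satisfy $n|x_n|\to\infty$ and $x_n/n\to z_0$. Lemma \ref{loc} leaves only the possibility $z_0=Z(-1)=4$, which Step 2 excludes. So these zeros are $O(1/n)$. Part (2) now follows from the second limit in Lemma \ref{loc} and (F3), because a simple real zero of $\Ja_\alpha$ attracts exactly one zero of $q_n(y/n)$, which must be real.

\medskip\noindent\textit{Step 4.} Part (3).

The counts follow from Parts (1) and (2), since $Z(\theta)<0$ for $\theta>1$ and $Z(\theta)>4$ for $\theta<-1$. It remains to prove that the Wronskian of $q_n/x^k$ and $q_{n-1}/x^k$ has no real zeros.

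Let $p_n=L_n^\alpha$, and let $f$ be the combination of degree $n$ associated with $P$ and $\alpha-1$. Then $q_n=f-f'$ and $q_{n-1}=-f'$, so the Wronskian is $\pm(f'^2-ff'')/x^{2k}$. Either $\alpha-1>-2$ or $\alpha\in\ZZ$. So by Parts (1) and (2), the non-real zeros of $f$ are at distance at least $\eta n$ from $\RR$ for some $\eta>0$. Its real zeros are simple, except for a zero of order $k+1$ at the origin when $k\ge1$. By Lemma \ref{jen}, $(f'^2-ff'')/x^{2k}>0$ on $\RR$.

Let $p_n=\La_n^\alpha$, and let $f$ be the combination of degree $n-1$ associated with $P$ and $\alpha+1$. By (\ref{id3}), $q_n$ and $q_{n-1}$ span the same space as $xf$ and $xf'+(\alpha+1)f$. Their Wronskian is thus a nonzero multiple of $(\alpha+1)f^2+x^2(f'^2-ff'')$. This is positive on $\RR$ by the same argument, since $f(0)=P(1)\ne0$.
\end{proof}

\section{Zeros of $P$ on the unit circle}\label{scir}

We keep the notation of Theorem \ref{tcir}. The dichotomy for odd $m$ comes from the following elementary function.

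\begin{Lem}\label{model}
For $\beta,\chi\in\RR$, let $F(t)=t\cos(t+\chi)-\beta\sin(t+\chi)$.
\begin{enumerate}
\item If $\beta<0$, or if $0\le\beta\le1$ and $\|\chi\|<\delta$, all the zeros of $F$ are real and simple.
\item If $\beta>1$, or if $0\le\beta\le1$ and $\|\chi\|>\delta$, then $F$ has exactly two non-real zeros, and its real zeros are simple.
\item If $0\le\beta\le1$ and $\|\chi\|=\delta$, all the zeros of $F$ are real. They are simple except for one, which has order $2$ or $3$.
\end{enumerate}
\end{Lem}

\begin{proof}
The case $\beta=0$, where $\delta=\pi/2$, is clear. Let $\beta\ne0$ and let $J$ be a large integer. Comparing with $t\cos(t+\chi)$, Rouch\'e's theorem shows that $F$ has $2J+1$ zeros in the square $|\re t+\chi|<J\pi$, $|\im t|<J\pi$. On the real line,
$$
F(t)=-\beta\sqrt{1+t^2/\beta^2}\,\sin\vartheta(t),\qquad\vartheta(t)=t+\chi-\arctan(t/\beta).
$$
Between the values of $\vartheta$ at $t=\pm J\pi-\chi$ there are $2J+1$ multiples of $\pi$ if $\beta<0$, and $2J-1$ if $\beta>0$. If $\beta<0$ or $\beta>1$, then $\vartheta'>0$ and we are done. If $0<\beta\le1$, the critical points of $\vartheta$ are $\pm\sqrt{\beta(1-\beta)}$, with values $\chi\mp\delta$, and $\delta<\pi/2$. There is at most one multiple of $\pi$ in $[\chi-\delta,\chi+\delta]$. It is taken three times, counting multiplicity, and every other multiple is taken once.
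\end{proof}

\begin{proof}[Proof of Theorem \ref{tcir}]
Write $z_0=Z(\theta)=4\sin^2(\varphi/2)$, $c=\cot(\varphi/2)$ and $U=U_\theta$. There are four steps.

\medskip\noindent\textit{Step 1.} A saddle point representation of $q_n$.

Put $a=(1-\sigma)\alpha/2$, so that $p_n=n!L_n^\alpha/(1+a)_n$ in both normalizations. Recall that $L_n^\alpha(x)$ is the coefficient of $v^n$ in $(1+v)^{n+\alpha}e^{-xv}$. Hence, up to a positive factor, $q_n(nz)$ equals
\begin{equation}\label{int}
\frac1{2\pi i}\oint w^{n-K}\Pi_n(w)(1+v)^\alpha e^{-nzv}\frac{dv}v,\qquad w=1+\frac1v,
\end{equation}
where, by the Chu--Vandermonde identity,
\begin{align}\label{Pn}
\Pi_n(w)&=\sum_{j=0}^K\gamma_j\frac{(n-K+1)_{K-j}}{(n-K+a+1)_{K-j}}w^{K-j}\\
\nonumber&=\sum_{l=0}^K\frac{(a)_l}{(n-K+a+1)_l}\,\frac{(-w)^lP^{(l)}(w)}{l!}.
\end{align}
We integrate over the circle $|v|=r=z_0^{-1/2}$. If $r>1$, it is completed by the two sides of the cut $[-r,-1]$; the integrand vanishes at $-1$ for $n$ large. On the circle,
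$$
\log|we^{-z_0v}|=\tfrac12\log(1+r^2+2\re v)-\log r-z_0\re v
$$
is a strictly concave function of $\re v$, with a nondegenerate maximum at $\re v=-1/2$. The two points where this happens are $w=\theta$ and $w=\bar\theta$. On $[-r,-1]$, $|we^{-z_0v}|$ does not exceed its value at $-r$. So, for $z$ close to $z_0$, only small arcs around these two points contribute, up to exponentially smaller terms.

Near $\theta$ put $w=e^{i\psi}$. Then $v=-\frac12-\frac i2\cot\frac\psi2$, and the integrand in (\ref{int}) becomes $-\frac1{2\pi}e^{nz/2}e^{inh(\psi,z)}g_n(\psi)\,d\psi$, where
$$
h(\psi,z)=\psi+\frac z2\cot\frac\psi2,\qquad g_n(\psi)=e^{-iK\psi}\Pi_n(e^{i\psi})\Big(\frac{e^{i(\psi-\pi)/2}}{2\sin(\psi/2)}\Big)^{\alpha+1}.
$$
At $(\varphi,z_0)$ we have $h_\psi=0$, $h_{\psi\psi}=c$ and $h_{\psi\psi\psi}=-(3c^2+1)/2$. So there is an analytic change of variable $\psi=\psi(z,y)$ near $(z_0,0)$ such that $ih=iH(z)-y^2/2$. Here $\psi(z,0)$ solves $4\sin^2(\psi/2)=z$. The critical value $H$ is real for real $z$, with $H(z_0)=\varphi+\sin\varphi$ and $H'(z_0)=c/2$. Moreover
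\begin{equation}\label{eta}
\psi(z,y)-\varphi=\frac{z-z_0}{2\sin\varphi}+\kappa y+A\kappa^2y^2+O\big(|y|^3+|y||z-z_0|+|z-z_0|^2\big),
\end{equation}
where $\kappa=e^{i\pi/4}/\sqrt c$ and $A=(3c^2+1)/(12c)$.

We deform the arc through $\theta$ so that it follows a real segment $|y|\le y_0$. The two halves of the contour are conjugate to each other. Writing $E^*(z)=\overline{E(\bar z)}$, we conclude that on a neighbourhood of $\overline U$
\begin{equation}\label{EE}
q_n(nz)=C_ne^{nz/2}\big(E_n(z)+E_n^*(z)\big),\qquad E_n=e^{inH}a_n .
\end{equation}
Here $C_n\ne0$ is a real constant, $a_n$ is analytic and, uniformly in $z$,
\begin{equation}\label{an}
a_n(z)=\sqrt{\frac n{2\pi}}\int_{-y_0}^{y_0}e^{-ny^2/2}g_n(\psi(z,y))\,\psi_y(z,y)\,dy+O(e^{-c_0n}),\quad c_0>0.
\end{equation}

\medskip\noindent\textit{Step 2.} The zeros of $a_n$.

From (\ref{Pn}),
\begin{equation}\label{gn}
g_n(\varphi+\eta)=b_0\Big(\eta^m+b_1\eta^{m+1}+\frac{iam}n\eta^{m-1}\Big)+O\big((|\eta|+n^{-1/2})^{m+2}\big),
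\end{equation}
where
\begin{align*}
b_0&=\theta^{-K}(i\theta)^mP_1(\theta)\Big(\frac{e^{i(\varphi-\pi)/2}}{2\sin(\varphi/2)}\Big)^{\alpha+1},\\
b_1&=i\Big(\lambda-K+\frac{m+\alpha+1}2\Big)-\frac{(\alpha+1)c}2 .
\end{align*}
We examine (\ref{an}) on three scales. All the limits are locally uniform.

First, $a_n(z)\to g(\psi(z,0))\psi_y(z,0)$, where $g=\lim g_n$. The only zero of this limit near $\overline U$ is $z_0$, and it has order $m$. Hence
\begin{equation}\label{fac}
a_n(z)=e^{\ell_n(z)}\prod_{j=1}^m(z-z_j),
\end{equation}
where the $z_j$ depend on $n$ and tend to $z_0$, and $\ell_n'$ is bounded on $U$ uniformly in $n$.

Second, let $Y$ be a standard Gaussian variable. Then (\ref{eta}) and (\ref{gn}) give
$$
n^{m/2}a_n\Big(z_0+\frac\xi{\sqrt n}\Big)\to b_0\kappa\,\mathbb E\Big(\frac\xi{2\sin\varphi}+\kappa Y\Big)^m .
$$
Now $\mathbb E(x+iY)^m$ is the Hermite polynomial $He_m(x)$. Therefore $z_j=z_0+(\xi_j+o(1))/\sqrt n$, where the $\xi_j$ are distinct points of the line $e^{-i\pi/4}\RR$, placed symmetrically about $0$. Exactly $\lfloor m/2\rfloor$ of them lie in the lower half-plane, and one of them is $0$ if and only if $m$ is odd.

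Third, let $m$ be odd and $z=z_0+\zeta/n$, with $\zeta$ bounded. Up to an error $O((|y|+n^{-1/2})^{m+2})$, the product $g_n\psi_y$ in (\ref{an}) equals
$$
b_0\kappa^m\Big[\kappa y^m+\frac mn\Big(\frac\zeta{2\sin\varphi}+ia\Big)y^{m-1}+\kappa^2\big(b_1+(m+2)A\big)y^{m+1}\Big].
$$
The first term integrates to zero. Since $\kappa^2=i/c$ and $\mathbb EY^{m+1}=m\,\mathbb EY^{m-1}=m!!$, we get
\begin{equation}\label{cen}
n^{(m+1)/2}a_n\Big(z_0+\frac\zeta n\Big)\to\frac{m!!\,b_0\kappa^m}{c\sin\varphi}\,(t+i\beta),\qquad t=\frac{c\zeta}2-\sin\varphi\,\im b_1 .
\end{equation}
Here $\beta=\sin\varphi\,(ac+\re b_1+(m+2)A)$, which is the number (\ref{beta}), because $c\sin\varphi=1+\cos\varphi$ and $c^{-1}\sin\varphi=1-\cos\varphi$. In particular, the zero $z_j$ with $\xi_j=0$ is $z_0+O(1/n)$.

\medskip\noindent\textit{Step 3.} Let $D_0=\{|z-z_0|<M/n\}$ if $m$ is odd, where $M$ is any sufficiently large constant, and let $D_0=\emptyset$ if $m$ is even. For $n$ large, $q_n(nz)$ has exactly $2\lfloor m/2\rfloor$ non-real zeros in $U\setminus D_0$.

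For each $j$ with $\im\xi_j<0$, let $D_j$ be the open disc of center $\bar z_j$ and radius $\epsilon_0/\sqrt n$. We take $\epsilon_0$ so small that their closures are disjoint, lie in the upper half-plane and miss $D_0$. Since $U$ is small, $\re H'\ge c/4$ on $U$. Let $z\in U$ with $y=\im z>0$. Using (\ref{fac}) and $|z-z_j|^2=|z-\bar z_j|^2-4y\im z_j$, we find
$$
\log\Big|\frac{E_n(z)}{E_n^*(z)}\Big|\le y\Big(-\frac{cn}2+O(1)+\sum_{j=1}^m\frac{2\max\{0,-\im z_j\}}{|z-\bar z_j|^2}\Big).
$$
Outside $D_0$ and the $D_j$, the terms with $\xi_j\ne0$ are $O(\sqrt n)$, and the term with $\xi_j=0$ is $O(n/M^2)$. So $|E_n|<|E_n^*|$ there, and (\ref{EE}) does not vanish. By Rouch\'e's theorem, it has as many zeros as $E_n^*$ in each $D_j$, namely one. The lower half-plane follows by symmetry. This proves the theorem for even $m$.

\medskip\noindent\textit{Step 4.} The zeros in $D_0$ for odd $m$.

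We have $nH(z_0+\zeta/n)=n(\varphi+\sin\varphi)+c\zeta/2+O(1/n)$. Also, modulo $2\pi$,
$$
n(\varphi+\sin\varphi)+\sin\varphi\,\im b_1+\arg b_0+\frac{m\pi}4=\chi_n .
$$
Take any subsequence along which $\chi_n$ converges modulo $2\pi$, say to $\chi$. By (\ref{cen}), $n^{(m+1)/2}E_n(z_0+\zeta/n)$ tends to a positive multiple of $e^{i(t+\chi)}(t+i\beta)$. So $n^{(m+1)/2}(E_n+E_n^*)$ tends to a positive multiple of the function $F(t)$ of Lemma \ref{model}.

Choose $M$ so that $|\zeta|<M$ contains the non-real zeros of $F$ and no zero lies on $|\zeta|=M$. By Hurwitz's theorem and conjugation symmetry, the number of non-real zeros in $D_0$ is eventually $0$ in case (1) of Lemma \ref{model}, $2$ in case (2), and $0$ or $2$ in case (3). Every sequence of degrees has a subsequence of this kind, so all the assertions on the value of $\nu_n$ follow.

If $(\varphi+\sin\varphi)/\pi$ is irrational, then $\chi_n$ is equidistributed modulo $\pi$, and letting $\epsilon\to0$ gives the density $2\delta/\pi$. Finally, if the $\gamma_j$ are algebraic, then so are $\theta$ and $i\sin\varphi\ne0$. By Lindemann's theorem, $e^{i(\varphi+\sin\varphi)}=\theta e^{i\sin\varphi}$ is transcendental, so it is not a root of unity.
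\end{proof}

\begin{proof}[Proof of Corollary \ref{cex}]
Here $P(x)=x^2+1$ and $k=0$. By Theorem \ref{tgen}, all the non-real zeros lie in $nU_i$. We have $m=1$, $\varphi=\pi/2$ and $\lambda=1/2$. Hence $\beta=1/2$ and $\delta=\pi/4-1/2$, and Theorem \ref{tcir} applies.
\end{proof}

\section{Sharpness of the threshold in the monic case}\label{sopt}

We return to the notation of Section \ref{smon}.

\begin{proof}[Proof of Theorem \ref{topt}]
The upper bound for the supremum is contained in Theorem \ref{tmon}. For the lower bound we may assume that $N=\lfloor\sqrt2\rho-\alpha-2\rfloor\ge0$. Put $b=\rho/\sqrt2$, $T(x)=(x-b)^2+b^2$, $Q=T^m$ and $n=N+2m$. By (\ref{rep}) and the Rodrigues formula,
$$
(-1)^ne^{-x}q_n(x)=\sum_{j\ge0}c_j\frac{(-x)^j}{j!},\qquad c_j=T(B+j)^m(j+\alpha+1)_N>0 .
$$
If $q_n$ has only real zeros, the logarithm of this function is concave at $0$, that is, $c_0c_2\le c_1^2$. But $0<B+1\le2b$, and so
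$$
T(B)T(B+2)-T(B+1)^2=2\big(b^2-(B+1-b)^2\big)+1>0 .
$$
Hence $c_0c_2>c_1^2$ for $m$ large, and $q_n$ has non-real zeros. This gives $n(2m,\rho)-2m\ge N+1$, as required.

Now fix $K\ge2$. Let $n\to\infty$ along a sequence, and let $Q$ vary with $n$ in such a way that its zeros satisfy $\theta_j/n\to w_j$. Then $n^{-K}Q(nw)\to P_\infty(w)=\prod_j(w-w_j)$, so the numbers $(-1)^j\gamma_j/n^j$ converge to the coefficients of $P_\infty$. Therefore Lemma \ref{loc} applies to
$$
\frac{(-1)^n}{n!}\,q_n=\sum_{j=0}^K(-1)^j\gamma_j\frac{(n-j)!}{n!}L_{n-j}^\alpha
$$
with $P_\infty$ in place of $P$, provided that $P_\infty(1)\ne0$.

Let $0<\epsilon<1$. Suppose that $q_n$ has a zero which is not positive and simple for a sequence of choices of $Q$, $\rho\to\infty$ and $n\ge(1+\epsilon)\rho$. Along a subsequence the limits $w_j$ exist, and $|w_j|<1$. By Lemma \ref{loc}, the zeros in question are $O(1/n)$. This contradicts the second limit in that lemma, because $\Ja_\alpha$ has only positive and simple zeros for $\alpha>-1$. So $\limsup n(K,\rho)/\rho\le1$.

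On the other hand, take $Q(x)=(x^2+\rho^2)(x+1)^{K-2}$ and $n=\lfloor(1-\epsilon)\rho\rfloor$. Then $P_\infty(w)=w^{K-2}(w^2+(1-\epsilon)^{-2})$ has two non-real zeros outside the closed unit disc. By the first limit in Lemma \ref{loc}, $q_n$ has non-real zeros for $\rho$ large. So $\liminf n(K,\rho)/\rho\ge1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Car} D. A. Cardon, \emph{Classification of complex zero strip decreasing operators defined by Laguerre--P\'olya functions}, arXiv:2612.23365 (2026).

\bibitem{Dur0} A. J. Dur\'an, \emph{Zeros of linear combinations of orthogonal polynomials}, arXiv:2505.11956 (2025).

\bibitem{Dur} A. J. Dur\'an, \emph{Zeros of linear combinations of Laguerre polynomials}, arXiv preprint, July 2025.

\bibitem{Gaw} W. Gawronski, \emph{On the asymptotic distribution of the zeros of Hermite, Laguerre, and Jonqui\`ere polynomials}, J. Approx. Theory \textbf{50} (1987), 214--231.

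\bibitem{Peh1} F. Peherstorfer, \emph{Linear combinations of orthogonal polynomials generating positive quadrature formulas}, Math. Comp. \textbf{55} (1990), 231--241.

\bibitem{Peh2} F. Peherstorfer, \emph{Zeros of linear combinations of orthogonal polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995), 533--544.

\bibitem{Sho} J. Shohat, \emph{On mechanical quadratures, in particular, with positive coefficients}, Trans. Amer. Math. Soc. \textbf{42} (1937), 461--496.

\bibitem{Sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, Providence, 1975.

\bibitem{Wat} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, Cambridge, 1944.

\end{thebibliography}

\end{document}
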